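\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RE}{\mathbb R}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HH}{\mathsf H}
\newcommand{\PP}{\mathsf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title[Sharp and exponentially small bounds for a delta potential]{The semi-classical limit with a delta potential:\\ sharp and exponentially small error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

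\begin{document}

\begin{abstract}
We study the evolution of Gaussian coherent states under $-\frac{\hbar^2}{2m}\frac{d^2}{dx^2}+\alpha\delta_0$. Cacciapuoti, Fermi and Posilicano approximated it, away from the collision time and with an error of order $\hbar^{3/2-\lambda}$, by means of a self-adjoint extension of the classical Liouville operator. We show that the error becomes exponentially small if the classical state is given one additional amplitude at the origin for each speed. After a correction of the coherent states, exponentially small away from the origin, the correspondence is exact at all times, the collision time included. The enlarged dynamics is unitary for $\alpha>0$ and preserves an indefinite form for $\alpha<0$. We also find the exact asymptotics of the error of the earlier approximation, which after the collision is $\hbar^{3/2}/(\sqrt2\,m|\alpha|\sigma_0)$, and we prove that no self-adjoint extension in $L^2(\RE^2)$ does better in mean square. Exponential bounds are obtained for the wave and scattering operators as well.
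\end{abstract}

\maketitle

\begin{footnotesize}
\emph{Keywords: Semiclassical dynamics; delta-interactions; coherent states; self-adjoint extensions.}

\emph{MSC 2020: 81Q20; 81Q10; 47A40.}
\end{footnotesize}

\section{Introduction}

In a regular potential, a Gaussian coherent state follows the classical trajectory of its centre up to an error of order $\hbar^{1/2-\lambda}$ \cite{Hag}. For analytic potentials the approximation can be refined until the error is exponentially small \cite{HJ}. For a free particle there is no error at all. Indeed, fix $\sigma_0>0$ and set, for $\re\sigma=\sigma_0$ and $\xi=(q,p)\in\RE^2$,
\[
\psi_{\sigma,\xi}(x)\equiv\phi_{\sigma,x}(\xi):=\frac{1}{(2\pi\hbar)^{1/4}\sqrt\sigma}\,\exp\Big(-\frac{(x-q)^2}{4\hbar\sigma_0\sigma}+\frac i\hbar\,p(x-q)\Big),
\]
\[
q_t:=q+\frac{pt}{m},\qquad \sigma_t:=\sigma_0+\frac{it}{2m\sigma_0},\qquad A_t:=\frac{p^2t}{2m}.
\]
With $\HH_0=-\frac{\hbar^2}{2m}\frac{d^2}{dx^2}$ and $L_0=-i\frac pm\partial_q$, so that $(e^{itL_0}F)(\xi)=F(q_t,p)$, one has
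\begin{equation}\label{free}
\big(e^{-i\frac t\hbar\HH_0}\psi_{\sigma_0,\xi}\big)(x)=e^{\frac i\hbar A_t}\big(e^{itL_0}\phi_{\sigma_t,x}\big)(\xi).
\end{equation}

This paper is about the analogue of \eqref{free} for $\HH_\alpha=\HH_0+\alpha\delta_0$, $\alpha\in\RE\setminus\{0\}$. We write
\[
\kappa:=m\alpha/\hbar^2,\qquad U_t:=e^{-i\frac t\hbar\HH_\alpha},\qquad U^0_t:=e^{-i\frac t\hbar\HH_0},
\]
and $\|\cdot\|$ for the norm of $L^2(\RE)$. We always take $q\ne0$. Let $\chi_t:=1$ if $qq_t<0$ and $\chi_t:=0$ otherwise. Thus $\chi_t=1$ when the collision time $t_{coll}=-mq/p$ lies between $0$ and $t$.

Let $L_0^\circ$ be the restriction of $L_0$ to $C_c^\infty(\{q\neq0\})$. Cacciapuoti, Fermi and Posilicano \cite[Prop.~2.4]{CFP} constructed a self-adjoint extension $L_\beta$ of $L_0^\circ$ in $L^2(\RE^2)$ such that
\begin{equation}\label{Lbeta}
\big(e^{itL_\beta}F\big)(\xi)=F(q_t,p)-\frac{\chi_t\,F_{ev}(q_t,p)}{1-\sgn(t)\frac{2i|p|}{m\beta}},\qquad F_{ev}(\xi):=F(\xi)+F(-\xi).
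\end{equation}
Their main result \cite[Th.~1.1]{CFP} concerns, for $\beta=2\alpha/\hbar$, the quantity
\[
\EE_\beta(t):=\big\|U_t\psi_{\sigma_0,\xi}-e^{\frac i\hbar A_t}\big(e^{itL_\beta}\phi_{\sigma_t,(\cdot)}\big)(\xi)\big\|.
\]
It gives $\EE_\beta(t)=O(\hbar^{3/2-\lambda})$ for every $\lambda\in(0,3/2)$, provided that $t$ stays away from $t_{coll}$. The same error is obtained at all times in \cite[Lem.~3.7]{CFP}, for an approximant which is not of the form \eqref{free}. The method was later applied to star graphs \cite{CFP2} and to the delta-prime potential \cite{CFP3}. To our knowledge, the bound for the delta potential has not been improved within this scheme. Gaussian packets meeting a delta potential on a hypersurface are treated by the complex germ method in \cite{SS}, and Liouville extensions are used for other Hamiltonians in \cite{Ter}.

We remove the power of $\hbar$ altogether by enlarging the classical state space. A state is now a pair $(F,Z)$, where $F=F(q,p)$ and $Z=Z(p)$ is an even function, thought of as an amplitude stored at the origin. In Section~\ref{s:2} we construct a group $T_t$ acting on such pairs. Denoting by $\PP$ the projection on the first component, it satisfies
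\begin{equation}\label{T}
\begin{aligned}
\big(\PP T_t(F,Z)\big)(\xi)=F(q_t,p)-\chi_t\Big(&\sgn(t)\,e^{-\kappa|q_t|}Z(p)\\
&+\kappa\int_0^{|q_t|}\!dy\;e^{-\kappa y}F_{ev}(q_t+y\sgn q,p)\Big).
\end{aligned}
\end{equation}
If $q_t=0$, then $F(q_t,p)$ means the limit from the side of $q$. For $\alpha>0$ one has $T_t=e^{it\mathbf L}$, where $\mathbf L$ is a self-adjoint extension of $L_0^\circ$ in $L^2(\RE^2)\oplus L^2(\RE_+,dp/\kappa)$. For $\alpha<0$ the group preserves the corresponding indefinite form. Put
\[
z_t:=\frac{|q_t|}{\sqrt\hbar\,|\sigma_t|},\qquad \omega_t:=\exp\Big(-\frac14\min\Big\{z_t^2,\frac{m|\alpha|\,|q_t|}{\hbar^2}\Big\}\Big).
\]

\begin{theorem}\label{t:1}
Let $Z_{\sigma,x}:=0$ if $\alpha>0$, and
\[
Z_{\sigma,x}(p):=\sgn(t)\,|\kappa|\int_0^\infty\!dy\;e^{-|\kappa|y}(\phi_{\sigma,x})_{ev}\big(y\sgn(tp),p\big)\qquad\text{if }\alpha<0.
\]
Then, for all $\hbar>0$, $t\in\RE$ and $\xi$,
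\[
\big\|U_t\psi_{\sigma_0,\xi}-e^{\frac i\hbar A_t}\big(\PP T_t(\phi_{\sigma_t,(\cdot)},Z_{\sigma_t,(\cdot)})\big)(\xi)\big\|\le3\,(\omega_0+\omega_t).
\]
\end{theorem}

For $\alpha<0$, this $Z$ is the only one for which the stored amplitude stays bounded in the time direction of $t$. The term $\omega_t$ is not small near the collision. It disappears if $\phi_{\sigma,x}$ is corrected so as to satisfy the boundary condition of $T_t$. Let
\[
(\Gamma_\pm f)(x):=f(x)-|\kappa|\int_0^\infty\!dy\;e^{-|\kappa|y}f\big(\mp(|x|+y\sgn\kappa)\big),
\]
and let $\mathbf\Phi_{\sigma,x}$ be the pair with components
\[
\xi\mapsto(\Gamma_{\sgn q}\,\psi_{\sigma,\xi})(x),\qquad p\mapsto\sgn(p)\,\big((\Gamma_+-\Gamma_-)\psi_{\sigma,(0,p)}\big)(x).
\]

\begin{theorem}\label{t:2}
For all $\hbar>0$, $t\in\RE$ and $\xi$, one has the identity
\begin{equation}\label{exact}
U_t\,\Gamma_{\sgn q}\,\psi_{\sigma_0,\xi}=e^{\frac i\hbar A_t}\big(\PP T_t\mathbf\Phi_{\sigma_t,(\cdot)}\big)(\xi),
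\end{equation}
and
\begin{equation}\label{alltimes}
\sup_{t\in\RE}\big\|U_t\psi_{\sigma_0,\xi}-e^{\frac i\hbar A_t}\big(\PP T_t\mathbf\Phi_{\sigma_t,(\cdot)}\big)(\xi)\big\|\le3\,\omega_0.
\end{equation}
For $\alpha>0$, the right-hand side of \eqref{alltimes} can be replaced by $e^{-q^2/(4\hbar\sigma_0^2)}$.
\end{theorem}

The next two theorems show that the enlargement is necessary. The first determines the error of $L_\beta$. Let $N(z):=(2\pi)^{-1/2}\int_z^\infty e^{-u^2/2}\,du$.

\begin{theorem}\label{t:3}
Let $\beta=2\alpha/\hbar$.

\emph{(i)} For all $\hbar>0$, $t\in\RE$ and $\xi$,
\[
\EE_\beta(t)\le\frac{\sqrt2\,\hbar^{3/2}}{\sigma_0\sqrt{m^2\alpha^2+\hbar^2p^2}}+e^{-z_0^2/4}+e^{-z_t^2/4}.
\]

\emph{(ii)} Fix $m,\alpha,\sigma_0$ and $\xi$. As $\hbar\to0$, uniformly in $t\ne0$,
\[
\EE_\beta(t)^2=\Big(1+O\big(\sqrt{\hbar+\hbar/|t|}\,\big)\Big)\Big(2N(z_0)+2N(z_t)+\chi_t\,\frac{\hbar^3}{2m^2\alpha^2\sigma_0^2}\Big).
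\]
\end{theorem}

\begin{corollary}\label{c:1}
In the setting of \emph{(ii)}, let $p\neq0$. Then $\EE_\beta(t_{coll})\to1$, and $\EE_\beta(t)\sim\hbar^{3/2}/(\sqrt2\,m|\alpha|\sigma_0)$ for every fixed $t$ with $\chi_t=1$. Along times $t=t(\hbar)$, one has $\EE_\beta(t)=O(\hbar^{3/2})$ if and only if
\[
z_t^2\ge6|\ln\hbar|-\ln|\ln\hbar|-O(1).
\]
\end{corollary}

We now compare $L_\beta$ with an arbitrary self-adjoint extension $\tilde L$ of $L_0^\circ$. It may depend on $\hbar$, mix different speeds, and act in a Hilbert space $\mathfrak H\supseteq L^2(\RE^2)$; we still call $\PP$ the projection on $L^2(\RE^2)$. Such an operator defines functions of $\xi$ only almost everywhere, so we average over $\xi$. Fix $t>0$ and a set of initial data which have collided by time $t$:
\[
\OO:=\{\xi\,:\,p_1<|p|<p_2,\ s_1<mq/p<s_2\},\qquad 0<p_1<p_2,\quad -t<s_1<s_2<0.
\]
Although $\phi_{\sigma,x}\notin L^2(\RE^2)$, the function $B_\sigma f:=\int dx\,f(x)\phi_{\sigma,x}$ belongs to $L^2(\RE^2)$ for every $f\in L^2(\RE)$, and $(2\pi\hbar)^{-1/2}B_\sigma$ is an isometry. The approximant given by $\tilde L$ is therefore the function $\tilde\Psi\in L^2(\OO\times\RE)$, if there is one, such that for every $f\in L^2(\RE)$
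\[
\int_\RE dx\,f(x)\tilde\Psi_\xi(x)=e^{\frac i\hbar A_t}\big(\PP e^{it\tilde L}B_{\sigma_t}f\big)(\xi)\qquad\text{for a.e. }\xi\in\OO.
\]
For $L_\beta$ this is the approximant used above. We set
\[
\mathscr E(\tilde L):=\Big(\frac1{|\OO|}\int_\OO d\xi\,\|U_t\psi_{\sigma_0,\xi}-\tilde\Psi_\xi\|^2\Big)^{1/2},
\]
and $\mathscr E(\tilde L):=\infty$ if $\tilde\Psi$ does not exist.

\begin{theorem}\label{t:4}
Fix $m,\alpha,\sigma_0,t$ and $\OO$, and let $\hbar\to0$.

\emph{(i)} Taking the infimum over all self-adjoint extensions of $L_0^\circ$ in $L^2(\RE^2)$,
\[
\inf_{\tilde L}\mathscr E(\tilde L)\sim\mathscr E(L_{2\alpha/\hbar})\sim\frac{\hbar^{3/2}}{\sqrt2\,m|\alpha|\sigma_0}.
\]

\emph{(ii)} If $\alpha<0$, there are $c,\hbar_*>0$ such that $\mathscr E(\tilde L)\ge c\,\hbar^{3/2}$ for all $\hbar<\hbar_*$ and all self-adjoint extensions of $L_0^\circ$, in any Hilbert space $\mathfrak H\supseteq L^2(\RE^2)$.
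\end{theorem}

By Theorem~\ref{t:1}, $\mathscr E(\mathbf L)$ is exponentially small when $\alpha>0$. So the sign of $\alpha$ decides whether a self-adjoint extension acting on $\phi$ alone can beat $\hbar^{3/2}$. A repulsive potential delays the reflected packet, and a unitary dynamics can imitate a delay. An attractive potential advances the packet, and this cannot be imitated.

Finally, let $\Omega_\alpha^\pm:=\text{s-}\lim_{t\to\pm\infty}U_{-t}U^0_t$ and $S_\alpha:=(\Omega_\alpha^+)^*\Omega_\alpha^-$. Let $\mathbf W^\pm$ and $\mathbf S$ be the wave and scattering operators of $T_t$ (see Subsection~\ref{ss:wave}). The following should be compared with the $O(\hbar^{3/2-\lambda})$ bounds of \cite[Th.~1.3]{CFP}.

\begin{theorem}\label{t:5}
For all $\hbar>0$ and all $\xi$ with $p\neq0$,
\begin{align*}
\big\|\Omega_\alpha^\pm\psi_{\sigma_0,\xi}-(\mathbf W^\pm\mathbf\Phi_{\sigma_0,(\cdot)})(\xi)\big\|&\le2e^{-\sigma_0^2p^2/\hbar},\\
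\big\|S_\alpha\psi_{\sigma_0,\xi}-(\mathbf S\phi_{\sigma_0,(\cdot)})(\xi)\big\|&\le2e^{-\sigma_0^2p^2/\hbar}.
\end{align*}
\end{theorem}

Several ingredients come from earlier work. Lemma~\ref{l:int} is a form of the explicit propagator of $\HH_\alpha$, for which see \cite{GS}, \cite[Sec.~2]{HMZ} and \cite[Sec.~2]{DH}. The Plancherel argument which removes $\lambda$ in Theorem~\ref{t:3}(i) is that of \cite[Sec.~2]{HMZ}. Point interactions with an internal state are a classical device of extension theory \cite{Pav}. The mechanism behind Theorem~\ref{t:4}(ii) is Wigner's causality bound \cite{Wig}.

\section{Perturbations of the free classical dynamics with an internal state}\label{s:2}

\subsection{The classical perturbed dynamics}
For $p\ne0$ we use the coordinate $y=q\sgn p$, which increases along the free flow with speed $|p|/m$. In the variables $(y,p)$ one has $F_{ev}(y,p)=F(y,p)+F(y,-p)$.

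An \emph{orbit} is a triple $(F^+,F^-,\zeta)$ of functions of $(y,p)$, locally integrable in $y$, with $\zeta$ even in $p$ and locally absolutely continuous in $y$, such that
\begin{equation}\label{orbit}
F^+-F^-=\zeta,\qquad \partial_y\zeta=\frac\kappa2\,\big(F^+_{ev}+F^-_{ev}\big).
\end{equation}
Its \emph{state at time $t$} is the pair
\begin{equation}\label{state}
F_t(q,p):=F^{\sgn(qp)}(q_t\sgn p,\,p),\qquad Z_t(p):=\zeta(|p|t/m,\,p).
\end{equation}

\begin{proposition}\label{p:group}
Every pair $(F,Z)$, with $F$ locally integrable in $q$ and $Z$ even, is the state at time $0$ of exactly one orbit. The maps $T_t(F,Z):=(F_t,Z_t)$ form a group and satisfy \eqref{T}. For each $p>0$ they preserve
\[
Q_p(F,Z):=\int_\RE dq\,\big(|F(q,p)|^2+|F(q,-p)|^2\big)+\frac1\kappa\,|Z(p)|^2.
\]
If $\kappa>0$, then $T_t=e^{it\mathbf L}$, where $\mathbf L$ is a self-adjoint extension of $L_0^\circ$ in $L^2(\RE^2)\oplus L^2(\RE_+,dp/\kappa)$.
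\end{proposition}

\begin{proof}
The first equation in \eqref{orbit} gives $F^+_{ev}-F^-_{ev}=2\zeta$. So the second is equivalent to either of
\begin{equation}\label{ode}
\partial_y\zeta=\kappa\,(F^+_{ev}-\zeta),\qquad \partial_y\zeta=\kappa\,(F^-_{ev}+\zeta).
\end{equation}
The state at time $0$ prescribes $\zeta(0,p)$, the function $F^+$ for $y>0$, and the function $F^-$ for $y<0$. We solve the first equation of \eqref{ode} for $y>0$ and the second for $y<0$. With $F$ written in the variables $(q,p)$, the result is
\[
\zeta(\pm b,p)=e^{-\kappa b}Z(p)\pm\kappa\int_0^b\!dy\;e^{-\kappa y}F_{ev}\big(\pm(b-y)\sgn p,\,p\big),\qquad b\ge0.
\]
The relation $F^+-F^-=\zeta$ then determines the orbit. The translation $y\mapsto y+|p|t/m$ maps orbits to orbits, which gives the group property.

If $\chi_t=0$, then $F_t(\xi)=F(q_t,p)$. If $\chi_t=1$, then $\sgn(qp)=-\sgn t$ and $q_t\sgn p=\sgn(t)|q_t|$, so that
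\[
F_t(\xi)=F(q_t,p)-\sgn(t)\,\zeta\big(\sgn(t)|q_t|,p\big).
\]
This is \eqref{T}.

With $b=pt/m$ one has
\[
Q_p(F_t,Z_t)=\sum_{p'=\pm p}\Big(\int_b^\infty\!dy\,|F^+(y,p')|^2+\int_{-\infty}^b\!dy\,|F^-(y,p')|^2\Big)+\frac1\kappa|\zeta(b,p)|^2.
\]
By \eqref{orbit}, its derivative in $b$ is $-\re\big(\bar\zeta\,(F^+_{ev}+F^-_{ev})\big)+\frac2\kappa\re(\bar\zeta\,\partial_y\zeta)=0$.

For $\kappa>0$, integration over $p>0$ shows that $T_t$ is unitary. It is strongly continuous for each $p$, hence strongly continuous by dominated convergence. If $F\in C_c^\infty(\{q\neq0\})$, then $T_t(F,0)=(e^{itL_0}F,0)$ for small $|t|$. So the generator extends $L_0^\circ$.
\end{proof}

On the line $p=0$, where $\chi_t=0$, we take \eqref{T} as a definition.

\begin{remark}
The function $\phi_{\sigma,x}$ oscillates like $e^{-i|p|y/\hbar}$. Replacing $\partial_y$ by $-i|p|/\hbar$ in \eqref{ode} gives $\zeta=\kappa F^+_{ev}/(\kappa-i|p|/\hbar)$, which is the rule \eqref{Lbeta} with $\beta=2\alpha/\hbar$. Thus $L_\beta$ is obtained from $T_t$ by freezing the frequency.
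\end{remark}

\subsection{The classical wave operators and scattering operator}\label{ss:wave}
As in \cite{CFP}, we put
\[
\mathbf W^\pm(F,Z):=\lim_{t\to\pm\infty}e^{itL_0}\PP T_{-t}(F,Z),
\]
the limit being pointwise. By \eqref{state}, $\mathbf W^\pm(F,Z)$ is the component $F^\pm$ of the orbit of $(F,Z)$.

Given a bounded $F^+$, the first equation in \eqref{ode} has exactly one solution which is bounded in $y$. The scattering operator $\mathbf S$ maps $F^+$ to the corresponding $F^-=F^+-\zeta$. In the variables $(q,p)$,
\begin{equation}\label{S}
(\mathbf SF)(q,p)=F(q,p)-|\kappa|\int_0^\infty\!dy\;e^{-|\kappa|y}F_{ev}\big(q-y\sgn(\kappa p),p\big).
\end{equation}

\subsection{Arbitrary self-adjoint extensions}
Let $s:=mq/p$ and $\KK:=L^2(\RE,|p|dp/m)$. Then $L^2(\RE^2)=L^2(\RE,ds;\KK)$ and $L_0=-i\partial_s$.

\begin{lemma}\label{l:ext}
Let $\tilde L$ be a self-adjoint extension of $L_0^\circ$ in $\mathfrak H\supseteq L^2(\RE^2)$. Let $t>0$ and $G\in L^2(\RE^2)$.

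\emph{(a)} For $-t<s_0<0$,
\[
\|\PP e^{it\tilde L}G\|_{L^2(\{-t<s<s_0\})}\le\|G\|_{L^2(\{0<s<s_0+t\})}.
\]

\emph{(b)} If $\mathfrak H=L^2(\RE^2)$, there is a unitary operator $V$ in $\KK$, depending only on $\tilde L$, such that $(e^{it\tilde L}G)(s)=VG(s+t)$ for a.e.\ $s\in(-t,0)$.
\end{lemma}

\begin{proof}
(a) If $F\in L^2(\RE^2)$ vanishes for $s$ between $0$ and $\tau$, then $e^{i\tau\tilde L}F=F(\cdot+\tau)$. By density, it suffices to check this when $F$ is smooth, with compact support disjoint from that interval and from $p=0$. In that case the translates stay in the domain of $L_0^\circ$ and solve the evolution equation.

Now let $F$ be supported in $\{-t<s<s_0\}$, and put $G_1:=1_{\{s<0\}}G$ and $G_2:=1_{\{s>s_0+t\}}G$. The function $e^{it\tilde L}G_1$ is supported in $\{s<-t\}$, so it is orthogonal to $F$. Moreover,
\[
\langle F,e^{it\tilde L}G_2\rangle=\langle e^{is_0\tilde L}F,e^{i(s_0+t)\tilde L}G_2\rangle=0,
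\]
because the two functions on the right are supported in $\{s<0\}$ and $\{s>0\}$. Hence $|\langle F,e^{it\tilde L}G\rangle|\le\|F\|_{L^2}\|G-G_1-G_2\|_{L^2}$, which proves (a).

(b) The operator $\tilde L$ extends $-i\partial_s$ on the algebraic tensor product $C_c^\infty(\RE\setminus\{0\})\otimes C_c^\infty(\RE\setminus\{0\})$. The adjoint of the latter has domain $H^1(\RE_-;\KK)\oplus H^1(\RE_+;\KK)$, and the deficiency spaces are $1_{\RE_\pm}e^{-|s|}\otimes\KK$. By von Neumann's theorem \cite[Sec.~X.1]{RS}, the domain of $\tilde L$ is given by $G(0_-)=VG(0_+)$ with $V$ unitary.

For $G$ in this domain, consider the function equal to $VG(s+t)$ on $(-t,0)$ and to $G(s+t)$ elsewhere. It lies in the domain and solves the evolution equation. The general case follows by density.
\end{proof}

\section{Semi-classical limit of the quantum dynamics}

\subsection{The quantum Hamiltonian and two intertwining operators}
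The domain of $\HH_\alpha$ consists of the functions $f\in H^1(\RE)\cap H^2(\RE\setminus\{0\})$ with $f'(0_+)-f'(0_-)=2\kappa f(0)$. On $\RE\setminus\{0\}$, $\HH_\alpha$ acts as $\HH_0$ \cite[Ch.~I.3]{AGHH}. Put
\[
D:=-i\frac d{dx},\quad Jf(x):=f(-x),\quad M_\pm f(x):=f(\pm|x|),\quad r_\pm(k):=-\frac{\kappa}{\kappa\pm ik}.
\]
Then $M_++M_-=1+J$, $\|M_\pm f\|=\sqrt2\,\|f\|_{L^2(\RE_\pm)}$ and $|r_\pm|\le1$. Furthermore,
\begin{equation}\label{conv}
r_\pm(D)f(x)=-|\kappa|\int_0^\infty\!dy\;e^{-|\kappa|y}f(x\mp y\sgn\kappa).
\end{equation}
Consequently $\Gamma_\pm=1+M_\mp r_\pm(D)$ and $J\Gamma_\pm=\Gamma_\mp J$. The functions $u_\pm:=r_\pm(D)f$ satisfy
\begin{equation}\label{u}
\pm u_\pm'=-\kappa\,(f+u_\pm).
\end{equation}

\begin{lemma}\label{l:int}
$U_t\Gamma_\pm=\Gamma_\pm U_t^0$ for all $t\in\RE$.
\end{lemma}

\begin{proof}
Let $f\in H^2(\RE)$. Then $\Gamma_\pm f=f+M_\mp u_\pm$ belongs to $H^1(\RE)\cap H^2(\RE\setminus\{0\})$. By \eqref{u}, its derivative jumps at $0$ by $\mp2u_\pm'(0)=2\kappa(\Gamma_\pm f)(0)$. So $\Gamma_\pm f$ is in the domain of $\HH_\alpha$, and $\HH_\alpha\Gamma_\pm f=\Gamma_\pm\HH_0f$. Since $\Gamma_\pm$ is bounded, the claim follows.
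\end{proof}

\subsection{Evolution of a coherent state}
One has $\psi_{\sigma,-\xi}=J\psi_{\sigma,\xi}$, and $J$ commutes with $U_t$. All the errors in Theorems~\ref{t:1}--\ref{t:3} are therefore unchanged under $\xi\mapsto-\xi$, and in estimating them we assume $q>0$. We write $r:=r_+$ and $\psi_t:=U_t^0\psi_{\sigma_0,\xi}$. By Lemma~\ref{l:int},
\begin{equation}\label{key}
U_t\psi_0=\psi_t+M_-r(D)\psi_t-U_tM_-r(D)\psi_0.
\end{equation}
This holds for both signs of $\alpha$, so the bound state needs no separate treatment.

Let $(I_t,M^t):=(\RE_-,M_-)$ if $\chi_t=0$, and $(I_t,M^t):=(\RE_+,M_+)$ if $\chi_t=1$. Thus $I_t$ is the half-line which does not contain $q_t$. Set
\[
\Delta_t:=\sqrt\hbar\,|\sigma_t|,\quad k_0:=\frac p\hbar,\quad w:=\frac1{2\sqrt\hbar\,\sigma_0},\quad\rho:=r(k_0),
\]
\[
\eps:=\frac{w}{|\kappa+ik_0|}=\frac{\hbar^{3/2}}{2\sigma_0\sqrt{m^2\alpha^2+\hbar^2p^2}}.
\]
The function $|\psi_t|^2$ is the normal density with mean $q_t$ and standard deviation $\Delta_t$. The function $|\widehat\psi_t|^2$ is the normal density with mean $k_0$ and standard deviation $w$. Moreover,
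\begin{equation}\label{Dpsi}
|(D-k_0)\psi_t(x)|=w\,\frac{|x-q_t|}{\Delta_t}\,|\psi_t(x)|.
\end{equation}
We shall use the standard inequalities, valid for $z,b\ge0$,
\begin{equation}\label{mills}
\frac{e^{-z^2/2}}{\sqrt{2\pi}\,(1+z)}\le N(z)\le\frac12e^{-z^2/2},\qquad N(z-b)\le e^{(1+z)b}N(z).
\end{equation}
The last one follows from the first and the concavity of $\ln N$.

\begin{lemma}\label{l:tail}
One has
\[
\|r(D)\psi_t\|_{L^2(I_t)}\le|\kappa|\int_0^\infty\!dy\;e^{-|\kappa|y}N(z_t-y/\Delta_t)^{1/2}\le2\,\omega_t.
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{conv} and Minkowski's inequality. For $z,b\ge0$ and $\vartheta\in[0,1]$ we have
\[
N(z-b)\le e^{-\vartheta(z^2-2zb)/2}.
\]
Indeed, for $b\le z$ this follows from \eqref{mills}, and for $b>z$ the right-hand side is at least $1$. Choose $\vartheta=\min\{1,|\kappa|\Delta_t/z_t\}$. Then $N(z_t-y/\Delta_t)^{1/2}\le\omega_t\,e^{|\kappa|y/2}$, and integration gives the claim.
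\end{proof}

\begin{lemma}\label{l:gh}
Let $g_t:=(r(D)-\rho)\psi_t$ and $h_t:=-\frac{i\rho}{\kappa+ik_0}(D-k_0)\psi_t$. Then
\begin{equation}\label{gh}
\|g_t\|\le\eps,\qquad\|h_t\|=|\rho|\,\eps,\qquad\|g_t-h_t\|\le\sqrt3\,\eps^2.
\end{equation}
If $|\kappa|\Delta_t\ge1+z_t$, then also
\begin{equation}\label{ghtail}
\max\big\{\|g_t\|_{L^2(I_t)},\|h_t\|_{L^2(I_t)}\big\}\le2\eps\,(1+z_t)N(z_t)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
From $r(k)-\rho=-i\,r(k)\frac{k-k_0}{\kappa+ik_0}$ we get
\[
g_t=\frac{-i}{\kappa+ik_0}\,r(D)(D-k_0)\psi_t,\qquad g_t-h_t=\frac{-1}{(\kappa+ik_0)^2}\,r(D)(D-k_0)^2\psi_t.
\]
Plancherel's theorem gives \eqref{gh}.

For $a\le z_t$, by \eqref{mills},
\[
\frac1{\sqrt{2\pi}}\int_a^\infty\!du\;u^2e^{-u^2/2}=\frac{a\,e^{-a^2/2}}{\sqrt{2\pi}}+N(a)\le(1+z_t)^2N(a).
\]
Take $a=z_t-y/\Delta_t$, and use \eqref{Dpsi}, \eqref{mills} and the hypothesis. It follows that the translates of $(D-k_0)\psi_t$ by $\pm y$ have $L^2(I_t)$ norm at most $w(1+z_t)\,e^{|\kappa|y/2}N(z_t)^{1/2}$. The case $y=0$ bounds $h_t$. Integration in $y$ according to \eqref{conv} bounds $g_t$.
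\end{proof}

\subsection{Proof of Theorem \ref{t:1}}
Call $\Psi$ the approximant in the statement. By \eqref{key} and Lemma~\ref{l:tail} at time $0$, it suffices to prove
\begin{equation}\label{enough}
\|\psi_t+M_-r(D)\psi_t-\Psi\|\le2\sqrt2\,\omega_t.
\end{equation}
If $\chi_t=0$, then $\Psi=\psi_t$, and \eqref{enough} is Lemma~\ref{l:tail}. Let $\chi_t=1$. By \eqref{free},
\[
e^{\frac i\hbar A_t}(\phi_{\sigma_t,(\cdot)})_{ev}(q_t+y,p)=(1+J)\big[\psi_t(\cdot-y)\big],\qquad y\in\RE.
\]

Suppose $\kappa<0$. Since $\sgn(tp)=-1$, the bracket in \eqref{T}, with $F=\phi_{\sigma_t,x}$ and our choice of $Z$, equals
\begin{multline*}
|\kappa|\int_0^\infty\!du\;e^{|\kappa|(|q_t|-u)}F_{ev}(-u,p)-|\kappa|\int_0^{|q_t|}\!du\;e^{|\kappa|(|q_t|-u)}F_{ev}(-u,p)\\
=|\kappa|\int_0^\infty\!dy\;e^{-|\kappa|y}F_{ev}(q_t-y,p).
\end{multline*}
By \eqref{conv}, $\Psi=\psi_t+(M_++M_-)r(D)\psi_t$. The difference in \eqref{enough} is then $-M_+r(D)\psi_t$, and Lemma~\ref{l:tail} applies.

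Suppose $\kappa>0$. By \eqref{T} and \eqref{conv}, the difference in \eqref{enough} is
\[
\kappa\int_0^{|q_t|}\!dy\;e^{-\kappa y}M_+[\psi_t(\cdot-y)]-\kappa\int_{|q_t|}^\infty\!dy\;e^{-\kappa y}M_-[\psi_t(\cdot-y)].
\]
In both integrals the function $M_\pm[\psi_t(\cdot-y)]$ has norm
\[
\sqrt2\,N(|z_t-y/\Delta_t|)^{1/2}\le\sqrt2\,N(z_t-y/\Delta_t)^{1/2}.
\]
The second inequality of Lemma~\ref{l:tail} gives \eqref{enough}.\qed

\subsection{Proof of Theorem \ref{t:2}}\label{ss:proof2}
For $p=0$, identity \eqref{exact} is Lemma~\ref{l:int}. For $p\neq0$, fix $\sigma$ and $x$, and put
\[
F^\pm(y,p):=\big(\Gamma_{\pm\sgn p}\,\psi_{\sigma,(y\sgn p,\,p)}\big)(x),\qquad\zeta:=F^+-F^-.
\]
We claim that this is an orbit. Let $p>0$, $f:=\psi_{\sigma,(y,p)}$ and $u_\pm:=r_\pm(D)f$. As functions of $x$,
\[
F^\pm(y,p)=\Gamma_\pm f,\qquad F^\pm(y,-p)=\Gamma_\mp Jf=J\Gamma_\pm f.
\]
Since $\zeta(y,p)=M_-u_+-M_+u_-$ is even in $x$, $\zeta$ is even in $p$. Moreover $\partial_yf=-f'$, so \eqref{u} gives
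\begin{align*}
\partial_y\zeta=-M_-u_+'+M_+u_-'&=\kappa\big((1+J)f+M_-u_++M_+u_-\big)\\
&=\frac\kappa2\,(1+J)(\Gamma_+f+\Gamma_-f)=\frac\kappa2\,\big(F^+_{ev}+F^-_{ev}\big).
\end{align*}
This proves the claim.

The state of this orbit at time $0$ is $\mathbf\Phi_{\sigma,x}$. Hence, by \eqref{state},
\[
\big(\PP T_t\mathbf\Phi_{\sigma,(\cdot)}\big)(\xi)=\Gamma_{\sgn q}\,\psi_{\sigma,(q_t,p)}.
\]
Taking $\sigma=\sigma_t$ and using \eqref{free} and Lemma~\ref{l:int}, we obtain \eqref{exact}.

By \eqref{exact}, for $q>0$ the norm in \eqref{alltimes} equals $\|M_-r(D)\psi_0\|$ for every $t$. By Lemma~\ref{l:tail}, this is at most $2\sqrt2\,\omega_0$. If $\kappa>0$, the translations in \eqref{conv} move $\psi_0$ away from $\RE_-$. The norm is then at most $\sqrt2\,N(z_0)^{1/2}\le e^{-z_0^2/4}$.\qed

\subsection{Proof of Theorem \ref{t:3} and Corollary \ref{c:1}}
If $q>0$ and $\chi_t=1$, then $-\sgn(t)|p|=p$. So, by \eqref{Lbeta}, the approximant is $\psi_t+\chi_t\rho\,(1+J)\psi_t$. Subtracting it from \eqref{key}, we find $\EE_\beta(t)=\|e_t\|$, where
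\begin{equation}\label{et}
e_t=(1-2\chi_t)\rho\,M^t\psi_t+M_-g_t-U_t\big(\rho\,M_-\psi_0+M_-g_0\big).
\end{equation}
Since $\|M^t\psi_t\|^2=2N(z_t)\le e^{-z_t^2/2}$ and $\|M_-g_t\|\le\sqrt2\,\eps$, part (i) follows.

In the proof of (ii), constants do not depend on $t$ or $\hbar$. By the Cauchy--Schwarz inequality, $\hbar z_t^2\le q^2/\sigma_0^2+4\sigma_0^2p^2$. Also $|\kappa|\Delta_t\ge m|\alpha|\sigma_0\hbar^{-3/2}$. Hence \eqref{ghtail} holds for all $t$ when $\hbar$ is small, and
\[
\eps(1+z_t)=O(\hbar),\qquad\eps(1+z_t)^2=O(\hbar^{1/2}),\qquad|\rho|^2=1+O(\hbar^2).
\]
Put $\MM^2:=2N(z_0)+2N(z_t)+2\chi_t\eps^2$. Up to a factor $1+O(\hbar^2)$, this is the last bracket in (ii). By \eqref{et} and Lemma~\ref{l:gh},
\[
\|e_t-v_1-v_2-v_3\|=O(\hbar)\MM,\qquad\sum_{j=1}^3\|v_j\|^2=\big(1+O(\hbar^2)\big)\MM^2,
\]
where
\[
v_1:=(1-2\chi_t)\rho\,M^t\psi_t,\qquad v_2:=\chi_tM_-h_t,\qquad v_3:=-\rho\,U_tM_-\psi_0.
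\]
It remains to estimate the scalar products of these three vectors.

We have $|\psi_t(x)\psi_t(-x)|=(2\pi)^{-1/2}\Delta_t^{-1}e^{-z_t^2/2-x^2/(2\Delta_t^2)}$. So \eqref{Dpsi} and \eqref{mills} give
\[
|\langle v_1,v_2\rangle|\le C\eps(1+z_t)e^{-z_t^2/2}\le C\eps(1+z_t)^2N(z_t)=O(\hbar^{1/2})\MM^2.
\]
If $\chi_t=1$ or $z_t\le z_0/2$, then $\|v_3\|/\MM$ is exponentially small, and the proof is complete.

Otherwise $v_2=0$ and $z_t>z_0/2$, and only $\langle v_1,v_3\rangle$ is left. Let $f:=1_{\RE_+}J\psi_0$, so that $M_-\psi_0=(1+J)f$. By Lemma~\ref{l:int},
\[
U_tf=\Gamma_+U_t^0f-U_tM_-r(D)f.
\]
By \eqref{conv}, $\Gamma_+$ has norm at most $2$ in $L^\infty$. Again by \eqref{conv}, for $x<0$ one has $|r(D)f(x)|\le e^{-|\kappa x|}\|f\|_{L^\infty}$; for $\kappa>0$ this function even vanishes. Since $v_1$ is even, the free dispersive estimate gives
\[
|\langle v_1,v_3\rangle|\le C\big((\hbar|t|)^{-1/2}\|v_1\|_{L^1}\|f\|_{L^1}+|\kappa|^{-1/2}\|v_1\|\,\|f\|_{L^\infty}\big).
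\]
On $I_t$ we have $|\psi_t(x)|\le\Delta_t^{-1/2}e^{-z_t^2/4-z_t|x|/(2\Delta_t)}$. For $z_t\geq1$, by \eqref{mills}, this implies
\[
\|\psi_t\|_{L^1(I_t)}^2\le C\,\frac{\Delta_t}{z_t}N(z_t),\qquad\|\psi_t\|_{L^\infty(I_t)}^2\le C\,\frac{z_t}{\Delta_t}N(z_t).
\]
We apply these bounds at the times $t$ and $0$. Since $z_0z_t\ge c/\hbar$ and $|\sigma_t|\le C(1+|t|)$,
\[
|\langle v_1,v_3\rangle|\le C\Big(\frac{\Delta_t\Delta_0}{\hbar|t|z_tz_0}+\frac{z_0}{|\kappa|\Delta_0}\Big)^{1/2}\MM^2\le C\sqrt{\hbar+\hbar/|t|}\;\MM^2.
\]
This proves (ii).

The first two assertions of Corollary~\ref{c:1} follow from (ii), since $N(0)=1/2$. Consider the third. For $|t|\le|t_{coll}|/2$ one has $z_t^2\ge c/\hbar$, so both conditions hold, by (i). For the other times, (ii) shows that $\EE_\beta(t)=O(\hbar^{3/2})$ if and only if $N(z_t)=O(\hbar^3)$. As $N(z)\asymp e^{-z^2/2}/(1+z)$, this is the stated condition.\qed

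\subsection{Proof of Theorem \ref{t:4}}
We abbreviate $\psi_\xi:=\psi_{\sigma_0,\xi}$ and $B:=B_{\sigma_0}$, and we use the coordinates $(s,p)$. All remainders are measured in $L^2$; they are uniform in $\xi\in\OO$ and do not depend on $\tilde L$. We may assume that $\tilde\Psi$ exists. Put
\[
Y_\xi:=U^0_{-t}U_t\psi_\xi,\qquad\tilde Y_\xi:=U^0_{-t}\tilde\Psi_\xi,
\]
so that $|\OO|\,\mathscr E(\tilde L)^2=\int_\OO d\xi\,\|Y_\xi-\tilde Y_\xi\|^2$.

On $\OO$ one has $\chi_t=1$, and $|q|$ and $|q_t|$ are bounded away from $0$. Let $\nu:=\sgn q=-\sgn p$. Then \eqref{key} and Lemma~\ref{l:tail}, together with their mirror images for $q<0$, give
\begin{equation}\label{Y}
Y_\xi=\psi_\xi+(1+J)\,r_\nu(D)\psi_\xi+O(\hbar^\infty).
\end{equation}
The operator $U_t^0$ is symmetric for the bilinear pairing $\int fg$. Hence, for $f\in L^2(\RE)$ and $G:=B_{\sigma_t}U^0_{-t}f$, we get from \eqref{free} and the definition of $\tilde\Psi$ that
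\begin{equation}\label{G}
G(s+t,p)=e^{-\frac i\hbar A_t}(Bf)(s,p),\qquad\int_\RE f\,\tilde Y_\xi=e^{\frac i\hbar A_t}\big(\PP e^{it\tilde L}G\big)(\xi)\quad(\xi\in\OO).
\end{equation}

\smallskip\noindent\emph{Proof of} (i). We show that all approximants solve one differential equation, and that the leading error of $L_\beta$ is almost orthogonal to its solutions.

For $L_\beta$, the function $\tilde Y_\xi$ is $Y^\beta_\xi:=\psi_\xi+r_\nu(k_0)(1+J)\psi_\xi$. Let $n_\xi:=w^{-1}(D-k_0)\psi_\xi$, a unit vector. By \eqref{Y} and \eqref{gh},
\begin{equation}\label{lead}
Y_\xi-Y_\xi^\beta=a(p)\,(1+J)n_\xi+O(\hbar^3),\qquad|a(p)|\sim\eps_0:=\frac{\hbar^{3/2}}{2m|\alpha|\sigma_0},
\end{equation}
where $a(p)$ does not depend on $s$. The vectors $n_\xi$ and $Jn_\xi$ are concentrated on opposite half-lines, so $\|(1+J)n_\xi\|^2=2+O(\hbar^\infty)$. Hence $\mathscr E(L_\beta)\sim\sqrt2\,\eps_0$.

For the lower bound, put
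\[
\mathsf a:=D-\frac{ix}{2\hbar\sigma_0^2},\qquad\mu(s):=1-\frac{is}{2m\sigma_0^2},\qquad\DD:=D\mathsf a-\frac{im}\hbar\,\mu(s)\,\partial_s.
\]
Since
\begin{equation}\label{eig}
\mathsf a\psi_\xi=k_0\,\mu(s)\psi_\xi,\qquad\partial_s\psi_\xi=-\frac{ip}m\,D\psi_\xi,
\end{equation}
we have $\DD\psi_\xi=0$ for every $p$. Note that $\DD$ does not depend on $p$ and commutes with $J$. In particular, $\DD Y^\beta=0$.

By \eqref{G} and Lemma~\ref{l:ext}(b), on $\OO$ we have $\int f\,\tilde Y_{(s,\cdot)}=\tilde V\,(Bf)(s,\cdot)$. Here $\tilde V:=e^{\frac i\hbar A_t}Ve^{-\frac i\hbar A_t}$ is unitary in $\KK$ and does not depend on $s$.

Let $\eta\in C_c^\infty(s_1,s_2)$ and let $f$ be a Schwartz function. The formal adjoint $\DD^*$ maps $\eta(s)f(x)$ to a sum of two products $\eta_j(s)f_j(x)$. The equation $\DD\psi_\xi=0$ therefore implies
\[
\sum_j\int ds\;\overline{\eta_j(s)}\,(B\bar f_j)(s,\cdot)=0\quad\text{in }\KK.
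\]
We apply $\tilde V$ and let $(\eta,f)$ run over a countable dense family. It follows that, for a.e.\ $p$ with $p_1<|p|<p_2$, the function $\tilde Y_{(\cdot,p)}$ is orthogonal in $L^2((s_1,s_2)\times\RE)$ to $\DD^*\Theta$. By continuity, this holds for every Schwartz function $\Theta(s,x)$ whose support in $s$ is a compact subset of $(s_1,s_2)$. The same is true of $Y^\beta_{(\cdot,p)}$.

Fix such a $p$ and a nonzero $\eta\ge0$. One has $\DD^*=\mathsf a^*D-\frac{im}\hbar\,\partial_s\circ\bar\mu$, with $\mathsf a^*=2D-\mathsf a$ and $[\mathsf a,D]=1/(2\hbar\sigma_0^2)$. Using \eqref{eig} and $\mu+\bar\mu=2$, we obtain
\[
\DD^*(\eta\psi_\xi)=2\eta\,D(D-k_0)\psi_\xi-\frac{im}\hbar\,\bar\mu\,\eta'\,\psi_\xi.
\]
Now $w/k_0$ and $1/w$ are $O(\hbar^{1/2})$, and $\|(D-k_0)^2\psi_\xi\|=\sqrt3\,w^2$. Hence
\[
X:=\frac1{2k_0w}\,\DD^*\big(\eta\,(1+J)\psi_\xi\big)=\eta\,(1+J)n_\xi+O(\hbar^{1/2}).
\]
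By the orthogonality just proved and by \eqref{lead}, in $L^2((s_1,s_2)\times\RE)$ we have
\[
|\langle X,Y-\tilde Y\rangle|=|\langle X,Y-Y^\beta\rangle|\sim2\eps_0\int\eta,\qquad\langle X,X\rangle\sim2\int\eta^2.
\]
The Cauchy--Schwarz inequality gives
\[
\int_{s_1}^{s_2}\!ds\,\|Y_\xi-\tilde Y_\xi\|^2\ge(1+o(1))\,2\eps_0^2\,\frac{(\int\eta)^2}{\int\eta^2}.
\]
We integrate with respect to $|p|dp/m$, take the infimum over $\tilde L$, let $\hbar\to0$, and finally let $\eta$ increase to $1$. This gives $\liminf_{\hbar\to0}\inf_{\tilde L}\mathscr E(\tilde L)/\eps_0\ge\sqrt2$, which proves (i).

\smallskip\noindent\emph{Proof of} (ii). Let $\kappa<0$ and $d:=2/|\kappa|$. One has
\[
1+2r_\nu(k)=-e^{-2i\arctan(\nu k/\kappa)}=-e^{i\nu dk}+O(|k/\kappa|^3),
\]
and $\|(D/\kappa)^3\psi_\xi\|=O(\hbar^3)$. So \eqref{Y} becomes $Y_\xi=Y'_\xi+O(\hbar^3)$, where
\[
Y'_\xi:=\tfrac12(1-J)\psi_\xi-\tfrac12(1+J)\psi_{(q-\nu d,\,p)}.
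\]
Define $K:L^2(\RE)\to L^2(\OO)$ by $(Kf)(\xi):=\int f\,(Y'_\xi-\tilde Y_\xi)$. Its Hilbert--Schmidt norm satisfies $\|K\|_{HS}=|\OO|^{1/2}\mathscr E(\tilde L)+O(\hbar^3)$. It is therefore enough to prove $\|K\|_{HS}^2\ge c\hbar^3$.

Fix a closed disc $\OO'\subset\OO$. For $\xi_0\in\OO'$, let $s_0$ be its $s$-coordinate and let $f:=\overline{\psi_{\xi_0}}+\overline{\psi_{-\xi_0}}$. This is an even function. A Gaussian integration shows that $|B\overline{\psi_{\xi_0}}|^2/(2\pi\hbar)$ is the normal density centred at $\xi_0$, with independent coordinates of variance $2\hbar\sigma_0^2$ in $q$ and $\hbar/(2\sigma_0^2)$ in $p$. Under this density, $q-s_0p/m$ has mean $0$ and variance $2\hbar|\sigma_{s_0}|^2$.

Let $\OO_0:=\OO\cap\{s<s_0\}$. In neighbourhoods of $\pm\xi_0$ of fixed size, both $\OO_0$ and $\{-t<s<s_0\}$ coincide with $\{|q|>|s_0p|/m\}$. Locally this is a half-plane whose edge passes through $\pm\xi_0$. By \eqref{G} and Lemma~\ref{l:ext}(a),
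\[
\Big\|\int f\,\tilde Y\Big\|^2_{L^2(\OO_0)}\le\|Bf\|^2_{L^2(\{-t<s<s_0\})}=4\pi\hbar\,N(0)+O(\hbar^\infty).
\]
On the other hand, $\int f\,Y'_\xi=-(Bf)(q-\nu d,p)$. Here the two Gaussians are displaced by $d$ towards larger $|q|$, that is, into $\OO_0$. Hence
\[
\Big\|\int f\,Y'\Big\|^2_{L^2(\OO_0)}=4\pi\hbar\,N\Big(-\frac d{\sqrt{2\hbar}\,|\sigma_{s_0}|}\Big)+O(\hbar^\infty).
\]
Since $d/\sqrt\hbar=2\hbar^{3/2}/(m|\alpha|)$, the triangle inequality yields $\|Kf\|_{L^2(\OO)}\ge c\,\hbar^2$, uniformly in $\xi_0\in\OO'$.

The coherent states resolve the identity, and $\OO'$ and $-\OO'$ are disjoint. Therefore
\[
\|K\|_{HS}^2=\int_{\RE^2}\frac{d\xi_0}{2\pi\hbar}\,\|K\overline{\psi_{\xi_0}}\|^2_{L^2(\OO)}\ge\frac12\int_{\OO'}\frac{d\xi_0}{2\pi\hbar}\,\big\|K\big(\overline{\psi_{\xi_0}}+\overline{\psi_{-\xi_0}}\big)\big\|^2_{L^2(\OO)}\ge c'\hbar^3.
\]
This proves (ii).\qed

\subsection{Proof of Theorem \ref{t:5}}
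The stationary representation of the wave operators \cite[Rem.~3.1]{CFP} reads
\[
(\Omega_\alpha^\pm f)(x)=\frac1{\sqrt{2\pi}}\int_\RE dk\,\big(e^{ikx}+r_\pm(|k|)\,e^{\mp i|k||x|}\big)\widehat f(k).
\]
In our notation, $\Omega_\alpha^\pm=\Gamma_\pm1_{\{D>0\}}+\Gamma_\mp1_{\{D<0\}}$. Write $\psi:=\psi_{\sigma_0,\xi}$. By Subsections~\ref{ss:wave} and \ref{ss:proof2},
\[
(\mathbf W^\pm\mathbf\Phi_{\sigma_0,(\cdot)})(\xi)=\Gamma_{\pm\sgn p}\,\psi.
\]
So the first difference in the theorem is, up to a sign, $(\Gamma_+-\Gamma_-)\psi^\flat$, where $\psi^\flat:=1_{\{pD<0\}}\psi$. The first bound follows from $\|\Gamma_+-\Gamma_-\|\le2\sqrt2$ and
\[
\|\psi^\flat\|^2=N(|k_0|/w)\le\tfrac12\,e^{-2\sigma_0^2p^2/\hbar}.
\]

On odd functions, both wave operators are the identity. On even functions, the relation $(1+2r_+)(1+2r_-)=1$ gives $\Omega_\alpha^-=\Omega_\alpha^+\big(1+2r_-(|D|)\big)$. Since $\Omega_\alpha^+$ is an isometry,
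\[
S_\alpha=1+(1+J)\,r_-(|D|).
\]
By \eqref{S} and \eqref{conv},
\[
(\mathbf S\phi_{\sigma_0,(\cdot)})(\xi)=\psi+(1+J)\,r_{-\sgn p}(D)\psi.
\]
The multipliers $r_-(|k|)$ and $r_{-\sgn p}(k)$ agree for $pk>0$, and they differ by at most $2|\kappa k|/(\kappa^2+k^2)\le1$ elsewhere. So the second difference has norm at most $2\|\psi^\flat\|$.\qed

\end{document}
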